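\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\wcat}{\operatorname{wcat}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{On the Lusternik--Schnirelmann Category of the Middle Term of a
Cofibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $B$ be a connected CW complex. Its Lusternik--Schnirelmann category
$\cat B$ is the least integer $c$ such that $B$ can be covered by $c+1$ open
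sets, each contractible in $B$. If there is no such $c$, then
$\cat B=\infty$. Thus a nonempty wedge of spheres has category $1$. Let
$A\subset B$ be a connected subcomplex, and consider the cofibration
\[
A\longrightarrow B\overset{\pi}{\longrightarrow} B/A .
\]
It is elementary that $\cat (B/A)\leq \cat B+1$. We are concerned with
estimates in the opposite direction, that is, with upper bounds for the middle
term.

For a fibration $F\to E\to X$, Varadarajan [V] proved that
\[
\cat E+1\leq(\cat F+1)(\cat X+1).
\]
The same inequality holds for cofibrations if category is replaced by weak
category. Recall that $\wcat B$ is the least $c$ for which the reduced diagonal
$\Delta_B^{c+1}:B\to B^{\wedge(c+1)}$ is null-homotopic. It lies between the
cup-length and the category. If $\Delta_A^{a}$ is null-homotopic, then
$\Delta_B^{a}\simeq g\circ\pi$ for some map $g$, whence
$\Delta_B^{ac}\simeq g^{\wedge c}\circ\Delta_{B/A}^{c}\circ\pi$. Therefore
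\begin{equation}\label{wcat}
\wcat B+1\leq(\wcat A+1)\bigl(\wcat (B/A)+1\bigr).
\end{equation}

For category itself, inequalities in pushouts and cofibre sequences were
studied systematically by Arkowitz--Stanley--Strom [ASS]; see also [CLOT]. The
familiar cofibration $S^2\to\mathbb{CP}^3\to S^4\vee S^6$ shows that $\cat B$
can exceed $\cat A+\cat(B/A)$, although it still obeys the analogue of
\eqref{wcat}. If fundamental groups are allowed, acyclic spaces easily rule out
any bound. For instance, let $B$ be the product of $N$ copies of the
presentation complex of Higman's group, which is acyclic and aspherical [DV],
and let $A$ be its $1$-skeleton. Then $B/A$ is homotopy equivalent to a wedge
of $2$-spheres, while $\cat B\geq N$ because $B$ has a covering space homotopy
equivalent to an $N$-torus. Nothing of this kind is available for simply
connected spaces. To our knowledge the following has remained open, even
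rationally.

\begin{problem}\label{problem}
Let $A\subset B$ be simply connected CW complexes of finite type.

{\rm (i)} Is $\cat B$ bounded by a function of $\cat A$ and $\cat (B/A)$, at
least when $B$ is a finite complex?

{\rm (ii)} If $\cat A$ and $\cat(B/A)$ are finite, must $\cat B$ be finite?
\end{problem}

When $A$ is a sphere, the problem asks how far the category of a simply
connected complex can drop when one cell is attached.

We show that both parts have a negative answer, already for the smallest
nontrivial values $\cat A=\cat(B/A)=1$. {\em For every $m\geq2$ and every
$N\in\{1,2,\ldots,\infty\}$, there is a simply connected complex of category
exactly $N$ which becomes a wedge of spheres, up to homotopy, when a single
$(m+1)$-cell is attached.} The complex is finite if $N$ is finite, and of
finite type if $N=\infty$. More generally, the sphere $S^m$ can be replaced by
any simply connected finite complex $A$ which is not rationally trivial. This
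is Theorem \ref{main}. We deduce that a single surgery on a connected sum of
products of spheres can produce a simply connected closed manifold of
arbitrarily large category (Theorem \ref{surgery}). The case of a prescribed
rationally trivial $A$ is not covered (see Section 3).

The construction starts from the cohomology of a nilpotent Lie superalgebra,
namely the free two-step one on three odd generators. Its cochain algebra is
the Koszul complex on all the quadrics in three variables. The first Koszul
homology contains a class $\alpha$ which no nonzero linear form annihilates.
We truncate the Koszul complex and adjoin a polynomial variable $x$ with
$dx=\alpha$. Because of this property of $\alpha$, all the cohomology created
by $x$ lies in odd degrees (Lemma \ref{cohomology}). The corresponding space
is therefore a wedge of three even spheres with odd cells attached, and
collapsing the even spheres leaves a wedge of spheres. On the other hand, in a
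connected cover of this space $x$ becomes a cohomology class of infinite
height, so the Mapping Theorem of F\'elix--Halperin [FH] bounds the category
from below (Proposition \ref{three}). Finally, we replace the three spheres by
$A$ by writing them as Whitehead products.

The full homology of this Koszul complex is known from J\'ozefiak--Weyman
[JW], as a counterpart of Kostant's theorem [Ko]; the little that we need is
proved directly. Annihilators of Koszul homology were studied in [CHKV]. The
fact that odd cohomology forces a rational wedge of spheres is due to Baues
[Ba]. Spaces with finite dimensional even cohomology and infinite dimensional
odd cohomology were constructed, for another purpose, by Amann [A]. The last
step is a Lie algebra version of the classical use of wreath products to turn
group elements into commutators [NN].

\section{Complexes of large category whose quotient is a wedge of spheres}

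\subsection{Notation and Preliminaries}

All spaces are pointed. We write $Y_{\bq}$ for the rationalization of a simply
connected space $Y$, and $\cat_0Y:=\cat Y_{\bq}$ for its rational category. By
a {\em cdga} we mean a commutative differential graded algebra over $\bq$,
with differential of degree $+1$. We use the following results.

\medskip
(A) One has $\cat(Y\vee Y')=\max\{\cat Y,\cat Y'\}$, and attaching a cone
raises the category by at most $1$. If $Y$ is simply connected, then
$\cat_0Y\leq\cat Y$, and $\cat_0Y$ is at least the cup-length of $H^*(Y;\bq)$
(cf. [FHT, \S\S27, 28]).

\medskip
(B) (Mapping Theorem; [FH], [FHT, Theorem 28.6].) If a map $Y\to Y'$ of simply
connected spaces is injective on $\pi_*\otimes\bq$, then
$\cat_0Y\leq\cat_0Y'$.

\medskip
(C) (Rational Hurewicz theorem.) Let $(Y,Y')$ be a pair of simply connected
spaces and let $N\geq 2$. Then $H_i(Y,Y';\bq)=0$ for all $i\leq N$ if and only
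if $\pi_i(Y')\otimes\bq\to\pi_i(Y)\otimes\bq$ is bijective for $i<N$ and
surjective for $i=N$. In that case
$\pi_{N+1}(Y,Y')\otimes\bq\simeq H_{N+1}(Y,Y';\bq)$. We apply this to arbitrary
maps by passing to mapping cylinders.

\medskip
(D) (Sullivan models; [FHT, \S\S12, 17].) Let $R$ be a cdga whose cohomology
has finite type, with $H^0(R)=\bq$ and $H^1(R)=0$. There is a
quasi-isomorphism $\Lambda U\to R$ from a simply connected minimal Sullivan
algebra of finite type, and every morphism from a Sullivan algebra to $R$
lifts up to homotopy to $\Lambda U$. Homotopic morphisms between simply
connected minimal Sullivan algebras have the same linear part. The realization
$|\Lambda U|$ is a simply connected rational space with rational cohomology
$H^*(R)$, and its homotopy groups are naturally dual to $U$.

\medskip
(E) (Lie models; [Q].) The homotopy category of simply connected rational
spaces is equivalent to that of differential graded Lie algebras over $\bq$
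concentrated in homological degrees $\geq1$. If $L$ corresponds to $Y$, then
$H_{i-1}(L)\simeq\pi_i(Y)$ naturally, and the bracket corresponds to the
Whitehead product up to sign.

\medskip
Our main result is the following.
\stepcounter{theorem}

\begin{theorem}\label{main}
Let $A$ be a simply connected finite CW complex with
$\widetilde H_*(A;\bq)\neq0$. There are simply connected finite CW complexes
\[
A\subset B_0\subset B_1\subset B_2\subset\cdots
\]
such that $B_k/A$ is homotopy equivalent to a wedge of $7k+3$ spheres and
\[
k+1\leq\cat_0B_k\leq\cat B_k\leq k+\cat A .
\]
Their union $B_\infty$ has finite type and infinite category, and $B_\infty/A$
is homotopy equivalent to a wedge of spheres.

In particular, if $A=S^m$ with $m\geq2$, then $\cat B_k=k+1$, whereas
$B_k\cup_A e^{m+1}$ has category $1$, for all $0\leq k\leq\infty$.
\end{theorem}

We first construct a cdga. Fix an even integer $n\geq2$ and put
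\[
q:=3n-2 .
\]
Let $S:=\bq[v_1,v_2,v_3]$ with each $v_i$ of degree $n$. Let $S_j\subset S$ be
the space of homogeneous polynomials of polynomial degree $j$, and let
$\fm:=(v_1,v_2,v_3)$. Let $Y$ be the vector space with basis
$y_{ij}=y_{ji}$ $(1\leq i\leq j\leq3)$, placed in degree $2n-1$. Consider the
Koszul complex
\[
K:=S\otimes\Lambda Y,\qquad dv_i=0,\qquad dy_{ij}=v_iv_j,
\]
and set $K_p:=S\otimes\Lambda^pY$. The degrees occurring in $K_p$ have the
parity of $p$. Give $v_i$ {\em weight} $1$ and $y_{ij}$ weight $2$, so that $d$
preserves weights. The first Koszul homology
\[
M:=\Ker(d:K_1\to K_0)\big/dK_2=\bigoplus_{w}M_w
\]
is an $S$-module graded by weight. Since $d:Y\to S_2$ is bijective, $M_w=0$ for
$w\leq2$. Since $K_2$ starts in weight $4$, the space $M_3$ is the kernel of
the surjection $S_1\otimes Y\to S_3$. Hence $\dim M_3=18-10=8$. Define
\[
\alpha:=v_1y_{23}+v_2y_{13}-2v_3y_{12}\in M_3 .
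\]
It has degree $3n-1=q+1$.

\begin{lemma}\label{faithful}
The map $S_1\to M_4$, $v\mapsto v\alpha$, is injective.
\end{lemma}

\begin{proof}
The weight $4$ parts of $K_1$ and $K_2$ are $S_2\otimes Y$ and $\Lambda^2Y$
respectively. Take commuting indeterminates $z_{ij}=z_{ji}$ and define a linear
map
\[
\mu:S_2\otimes Y\to\bq[z_{ij}],\qquad \mu(v_av_b\,y_{ij}):=z_{ab}z_{ij}.
\]
It kills $d(y_{ab}y_{ij})=v_av_b\,y_{ij}-v_iv_j\,y_{ab}$, so it induces a map
on $M_4$. We have
\begin{align*}
\mu(v_1\alpha)&=z_{11}z_{23}-z_{12}z_{13},\\
\mu(v_2\alpha)&=z_{22}z_{13}-z_{12}z_{23},\\
\mu(v_3\alpha)&=2\,(z_{13}z_{23}-z_{33}z_{12}),
\end{align*}
and these three polynomials are linearly independent.
\end{proof}

Choose a complement $M_4'$ of $S_1\alpha$ in $M_4$. Then
\[
M':=M_4'\oplus\bigoplus_{w\geq5}M_w
\]
is an $S$-submodule of $M$. Let $J_1\subset K_1$ be the set of cocycles whose
class lies in $M'$. It is an $S$-submodule containing $dK_2$, and $dJ_1=0$.
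Hence $J:=J_1\oplus\bigoplus_{p\geq2}K_p$ is a differential graded ideal of
$K$. The quotient cdga has the form
\[
C:=K/J=S\oplus C_1,\qquad C_1:=K_1/J_1,\qquad C_1\cdot C_1=0 .
\]
The differential $C_1\to S$ has image $\fm^2$ and kernel
\[
M/M'=M_3\oplus S_1\alpha .
\]
By Lemma \ref{faithful}, {\em the annihilator in $S$ of $\alpha\in C_1$ is
exactly $\fm^2$}. Now define the cdga
\[
R:=C\otimes\bq[x],\qquad \deg x=q,\qquad dx=\alpha .
\]

\begin{lemma}\label{cohomology}
We have
\[
\dim H^i(R)=
\begin{cases}
1,& i=0,\\
3,& i=n,\\
7,& i=jq+1\text{ with }j\geq1,\\
0,&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The even part of $R$ is $S[x]$ and the odd part is $C_1[x]$. Since
$C_1\cdot\alpha=0$, the differential is given by
\[
df=\frac{\partial f}{\partial x}\,\alpha\quad(f\in S[x]),\qquad
d(c\,x^j)=(dc)\,x^j\quad(c\in C_1).
\]

The even coboundaries thus form $\fm^2[x]$. An element $f\in S[x]$ is a cocycle
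if and only if $\partial f/\partial x\in\fm^2[x]$. In characteristic zero this
means that $f\in S+\fm^2[x]$. So the even cohomology is
$S/\fm^2=\bq\oplus S_1$.

The odd cocycles form $(M_3\oplus S_1\alpha)[x]$. As $\partial/\partial x$ is
surjective on $S[x]$, the odd coboundaries form
$(\bq\alpha\oplus S_1\alpha)[x]$. So the odd cohomology is
\[
\bigoplus_{j\geq1}(M_3/\bq\alpha)\,x^{j-1}.
\]
The $j$-th summand has dimension $7$ and degree $(q+1)+(j-1)q=jq+1$.
\end{proof}

Let $\phi:\Lambda U\to R$ be a minimal Sullivan model, and let
$Z:=|\Lambda U|$ be the corresponding rational space. The variable $x$ is not
a cocycle of $R$, but it is visible in the homotopy of $Z$.

\begin{lemma}\label{height}
Let $F$ be the $(q-1)$-connected cover of $Z$. There is a class
$\xi\in H^q(F;\bq)$ such that $\xi^j\neq0$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Sending the elements of positive degree of $C$ to zero defines a morphism of
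cdgas $\varepsilon:R\to(\bq[x],0)$. We claim that the linear part of
$\varepsilon\phi:\Lambda U\to\bq[x]$ is nonzero.

The cdga $K':=K\otimes\bq[x]$ with $dx=\alpha$ is a simply connected minimal
Sullivan algebra, because $v_iv_j$ and $\alpha$ are decomposable. Let
$p:K'\to R$ be the quotient map. By (D), there is a morphism
$\lambda:K'\to\Lambda U$ with $\phi\lambda$ homotopic to $p$. Then
$\varepsilon\phi\lambda$ and $\varepsilon p$ are homotopic morphisms between
minimal Sullivan algebras, so they have the same linear part. Since
$\varepsilon p(x)=x$, the claim follows.

Realizing $\varepsilon\phi$, we obtain a map $K(\bq,q)\to Z$ from an
Eilenberg--Mac\,Lane space which is nonzero on $\pi_q$. As its source is
$(q-1)$-connected, it lifts to a map $h:K(\bq,q)\to F$, again nonzero on
$\pi_q$. By the Hurewicz theorem there is $\xi\in H^q(F;\bq)$ with
$h^*\xi\neq0$. Since $q$ is even, $H^*(K(\bq,q);\bq)$ is the polynomial ring on
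$h^*\xi$. Hence no power of $\xi$ vanishes.
\end{proof}

We now pass from $Z$ to finite complexes.

\begin{proposition}\label{three}
There are simply connected finite CW complexes
\[
S^n\vee S^n\vee S^n=T_0\subset T_1\subset T_2\subset\cdots
\]
with the following properties.

{\rm (a)} For $k\geq1$, $T_k$ is obtained from $T_{k-1}$ by attaching seven
cells of dimension $kq+1$, whose attaching maps become null-homotopic in
$T_{k-1}/T_0$. In particular, $T_k/T_0$ is homotopy equivalent to a wedge of
$7k$ odd dimensional spheres.

{\rm (b)} $\cat_0T_k=\cat T_k=k+1$.

{\rm (c)} For $T_\infty:=\bigcup_kT_k$, we have $\cat_0T_\infty=\infty$, and
$T_\infty/T_0$ is homotopy equivalent to a wedge of spheres.
\end{proposition}

\begin{proof}
We construct $T_k$ by induction, together with compatible maps $f_k:T_k\to Z$
such that
\begin{equation}\label{conn}
H_i(f_k;\bq)\text{ is bijective for all }i\leq(k+1)q .
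\end{equation}
By Lemma \ref{cohomology} and the Hurewicz theorem,
$\pi_n(Z)\simeq H_n(Z;\bq)\simeq\bq^3$. A basis of this space defines $f_0$,
and \eqref{conn} holds for $k=0$ by Lemma \ref{cohomology}.

Let $k\geq1$ and suppose that $f_{k-1}$ has been constructed. Note that
$\dim T_{k-1}<kq$. By \eqref{conn}, $H_i(Z,T_{k-1};\bq)=0$ for $i\leq kq$. Hence
(C) and Lemma \ref{cohomology} give
\[
\pi_{kq+1}(Z,T_{k-1})\otimes\bq\simeq H_{kq+1}(Z,T_{k-1};\bq)
\simeq H_{kq+1}(Z;\bq)\simeq\bq^7 .
\]
Choose $\gamma_1,\ldots,\gamma_7\in\pi_{kq+1}(Z,T_{k-1})$ giving a basis of this
space. By induction, $T_{k-1}/T_0$ is homotopy equivalent to a wedge of odd
dimensional spheres (a point if $k=1$). By Hilton's theorem [H], each homotopy
group of such a wedge is a direct sum of homotopy groups of odd dimensional
spheres. So, by Serre's theorem, its homotopy groups in even degrees are
torsion. As $kq$ is even, we may replace each $\gamma_i$ by a nonzero multiple
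and assume that $\partial\gamma_i\in\pi_{kq}(T_{k-1})$ maps to zero in
$\pi_{kq}(T_{k-1}/T_0)$.

Let $T_k$ be obtained by attaching cells along
$\partial\gamma_1,\ldots,\partial\gamma_7$, and extend $f_{k-1}$ over these
cells by $\gamma_1,\ldots,\gamma_7$. The resulting map $f_k$ is bijective on
rational homology in degrees $\leq kq+1$. In the degrees $i$ with
$kq+1<i\leq(k+1)q$, both spaces have zero rational homology. This proves
\eqref{conn} and (a).

By (A), $\cat_0T_k\leq\cat T_k\leq k+1$. For the lower bound, let $F_k$ be the
$(q-1)$-connected cover of $T_k$ and let $g_k:F_k\to F$ be a lift of $f_k$. By
\eqref{conn} and (C), the map $\pi_i(f_k)\otimes\bq$ is bijective for
$i<(k+1)q$ and surjective for $i=(k+1)q$. The same is then true of $g_k$. By
(C) again, $H_i(F,F_k;\bq)=0$ for $i\leq(k+1)q$, so that
\[
g_k^*:H^i(F;\bq)\to H^i(F_k;\bq)
\]
is injective for $i\leq(k+1)q$. By Lemma \ref{height},
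$(g_k^*\xi)^{k+1}\neq0$. Since $F_k\to T_k$ is injective on homotopy groups,
(A) and (B) give
\[
k+1\leq\cat_0F_k\leq\cat_0T_k .
\]
This proves (b).

Finally, the maps $f_k$ together define a rational equivalence
$T_\infty\to Z$. Hence $\cat_0T_\infty=\cat_0Z\geq\cat_0F=\infty$, by (A), (B)
and Lemma \ref{height}. By (a), the reduced integral homology of the simply
connected complex $T_\infty/T_0$ is free on spherical classes. So this complex
is homotopy equivalent to a wedge of spheres, by Whitehead's theorem.
\end{proof}

The pairs $(T_k,T_0)$ already answer Problem \ref{problem}. To replace $T_0$ by
a prescribed complex, we need to make the three spheres into Whitehead products
without losing any rational homotopy.

\begin{lemma}\label{wreath}
Let $2\leq m<n$. Let $T$ be a simply connected CW complex and let
$t_1,t_2,t_3\in\pi_n(T)$. Then there exist a simply connected rational space
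$X$, maps
\[
\iota:T\to X,\qquad \kappa:K(\bq,m)\to X,
\]
and classes $e_1,e_2,e_3\in\pi_{n-m+1}(X)$, such that $\iota$ is injective on
$\pi_*\otimes\bq$ and
\[
\iota_*t_i=[\kappa_*1,e_i]\qquad(i=1,2,3),
\]
where $1\in\bq=\pi_m(K(\bq,m))$.
\end{lemma}

\begin{proof}
Let $L$ be a Lie model of $T_{\bq}$ as in (E), and represent $t_i$ by a cycle
$\tau_i\in L_{n-1}$. Let $E$ be the free graded commutative algebra on one
generator $s$ of homological degree $1-m$, with zero differential. It is a
polynomial algebra if $m$ is odd and an exterior algebra if $m$ is even. The
operator $a:=\partial/\partial s\otimes1$ is a derivation of degree $m-1$ of
the graded Lie algebra $E\otimes L$. It commutes with the differential in the
graded sense, and $[a,a]=0$. So we can form the $\mathbb{Z}$-graded
differential Lie algebra
\[
\widetilde P:=(E\otimes L)\rtimes\bq a,\qquad da=0 .
\]
Its homology is $(E\otimes H_*(L))\oplus\bq a$.

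Let $P\subset\widetilde P$ be the differential graded Lie subalgebra spanned by
the cycles of degree $1$ and all the elements of degree $\geq2$. Then
$H_i(P)=H_i(\widetilde P)$ for $i\geq1$. Moreover, $P$ contains $1\otimes L$
and $\bq a$, and the map $H_*(L)\to H_*(P)$ is injective. It also contains the
cycles $s\otimes\tau_i$, which have degree $n-m\geq1$, and
\[
[a,s\otimes\tau_i]=1\otimes\tau_i .
\]

Let $X$ be the rational space corresponding to $P$ under (E). The abelian Lie
algebra $\bq a$ corresponds to $K(\bq,m)$. The inclusions of $1\otimes L$ and
$\bq a$ in $P$ give $\iota$ and $\kappa$, and the classes of
$\pm s\otimes\tau_i$, with suitable signs, give the $e_i$.
\end{proof}

\stepcounter{theorem}
\begin{proof}[{\rm\bf\thetheorem}\quad Proof of Theorem \ref{main}]
Let $m\geq2$ be the least positive integer with $H_m(A;\bq)\neq0$. By the
rational Hurewicz theorem, there are a class $\sigma\in\pi_m(A)$ and a map
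$u:A\to K(\bq,m)$ with $u_*\sigma=1$. Choose an even integer $n>m$, put
$l:=n-m+1\geq2$, and take the complexes $T_k$ of Proposition \ref{three} for
this $n$. Define
\[
B_0:=A\vee S^l\vee S^l\vee S^l ,
\]
and let $\epsilon_1,\epsilon_2,\epsilon_3\in\pi_l(B_0)$ be the inclusions of
the three spheres. Let $\omega:T_0\to B_0$ be a cellular map whose restriction
to the $i$-th sphere represents the Whitehead product
$[\sigma,\epsilon_i]\in\pi_n(B_0)$. Set
\[
B_k:=B_0\cup_\omega T_k\qquad(0\leq k\leq\infty).
\]
These are simply connected CW complexes of finite type, finite for $k<\infty$.

The composite $T_0\to B_0\to B_0/A$ is null-homotopic, since $\sigma$ maps to
zero in $\pi_m(B_0/A)$. Therefore
\[
B_k/A\simeq S^l\vee S^l\vee S^l\vee(T_k/T_0).
\]
By Proposition \ref{three}, this is homotopy equivalent to a wedge of spheres,
$7k+3$ in number if $k<\infty$.

For $k<\infty$, the complex $B_k$ is obtained from $B_0$ by attaching $k$ cones
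in succession, each on a wedge of seven spheres. As $A$ is not contractible,
$\cat B_0=\cat A$. So $\cat B_k\leq k+\cat A$, by (A).

It remains to prove the lower bound. Fix $k\leq\infty$ and apply Lemma
\ref{wreath} to $T=T_k$, with $t_1,t_2,t_3$ the three spheres of $T_0$. Define
$\beta:B_0\to X$ to be $\kappa\circ u$ on $A$ and $e_i$ on the $i$-th copy of
$S^l$. Then
\[
\beta_*[\sigma,\epsilon_i]=[\kappa_*1,e_i]=\iota_*t_i .
\]
Since $T_0$ is a wedge of spheres, this says that $\beta\circ\omega$ is
homotopic to $\iota|_{T_0}$. By the homotopy extension property we may deform
$\iota$ so that the two maps are equal. Then $\beta$ and $\iota$ glue to a map
$B_k\to X$, and $\iota$ factors as
\[
T_k\longrightarrow B_k\longrightarrow X .
\]
As $\iota$ is injective on $\pi_*\otimes\bq$, so is $T_k\to B_k$. By (B),
$\cat_0B_k\geq\cat_0T_k$. By Proposition \ref{three}, the right side equals
$k+1$ for $k<\infty$ and is infinite for $k=\infty$. The proof is complete.
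\end{proof}

Theorem \ref{main} has the following consequence for manifolds.

\begin{theorem}\label{surgery}
For all integers $m\geq2$ and $k\geq1$, there is a simply connected closed
smooth manifold $V$ with $\cat V\geq k+1$, such that one surgery on an embedded
$m$-sphere turns $V$ into a connected sum of $7k+3$ products of two spheres.
The latter manifold has category $2$.
\end{theorem}

\begin{proof}
Take $B_k$ for $A=S^m$, and let $b:=\dim B_k$; note that $b>m$. Write
$B_k/S^m\simeq\bigvee_{i=1}^{7k+3}S^{d_i}$, where $2\leq d_i\leq b$. Fix an
integer $r\geq2b+2$. Replace $B_k$ by a homotopy equivalent simplicial complex
of dimension $b$ and embed it in $\br^{r+1}$. Let $N$ be a smooth regular
neighbourhood and put $V:=\partial N$. By general position, the inclusion
$V\to N\simeq B_k$ is $(r-b)$-connected. Hence $V$ is simply connected, and,
since $r-b>b$, this map has a homotopy section. Thus $V$ dominates $B_k$, and
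$\cat V\geq\cat B_k=k+1$.

The sphere $S^m\subset B_k$ is represented by an embedded sphere in $V$. Since
$N$ is parallelizable and $r>2m+1$, this sphere has trivial normal bundle.
Moreover, the framing can be chosen so that the manifold $N'$ obtained from $N$
by attaching an $(m+1)$-handle along it is stably parallelizable (cf. [KM,
\S\S5, 6]). The boundary $V':=\partial N'$ is the result of the corresponding
surgery on $V$. It is simply connected, and
\[
N'\simeq B_k\cup_{S^m}e^{m+1}\simeq\bigvee_iS^{d_i}.
\]
So $N'$ is a thickening of $\bigvee_iS^{d_i}$ in the sense of Wall. By [W,
\S5], a thickening of dimension at least $\max\{2b+1,6\}$ of a complex of
dimension at most $b$ is determined up to diffeomorphism by its stable tangent
bundle. Hence $N'$ is the boundary connected sum of the manifolds
$S^{d_i}\times D^{r+1-d_i}$, and $V'$ is the connected sum of the manifolds
$S^{d_i}\times S^{r-d_i}$. Up to homotopy, $V'$ is a wedge of spheres with one
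cell attached, and it has cup-length $2$. So $\cat V'=2$.
\end{proof}

\begin{remark}
(a) For $n=2$, the complex $T_k$ has three $2$-cells and seven cells in each of
the dimensions $5,9,\ldots,4k+1$. Every layer of cells raises the category by
one, which is the most that (A) allows, although all the attaching maps become
trivial once the $2$-skeleton is collapsed. The $13$-dimensional complex $T_3$
has category $4$, so it already violates the analogue of \eqref{wcat} for
category.

(b) The lower bounds in Theorem \ref{main} are rational, so they persist after
localization at any set of primes. They are not detected by cup products in
$B_k$, nor by weak category. Indeed, for $A=S^m$, inequality \eqref{wcat} gives
$\wcat B_k\leq3$ for all $k\leq\infty$.
\end{remark}

\section{A Question}

Theorem \ref{main} says nothing about a complex $A$ whose reduced homology is
torsion, such as a Moore space $S^m\cup_pe^{m+1}$. In that case $B$ and $B/A$
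are rationally equivalent, so rational methods cannot distinguish their
categories. Nor does the cdga $R$ reduce well modulo $p$: there $x^p$ is a
cocycle, and Lemma \ref{cohomology} fails. We do not know the answer to the
following.

\begin{question}
Let $A$ be a simply connected finite complex which is rationally trivial but
not contractible. Is $\cat B$ bounded as $B$ ranges over the simply connected
finite complexes containing $A$ for which $B/A$ is homotopy equivalent to a
wedge of spheres?
\end{question}

\end{document}
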